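\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cj{\triangle}
\DeclareMathOperator\spn{span}
\DeclareMathOperator\ex{Ex}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\topint{int}

\begin{document}
\title{Volume Growth of Semi-algebraic Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the volume of metric balls in the Hilbert geometry of every convex semi-algebraic body. Unless the body is a polytope, the ball of radius $R$ has volume asymptotic to a positive multiple of $e^{rR}R^{m-1}$. Here $r$ is the dimension of the space of faces and $m$ is the maximal length of a flag of general faces. In particular, the volume entropy exists and is an integer. We express it by the dimensions of pairs of projectively dual varieties.
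\end{abstract}

\maketitle

\section{Introduction}
The Hilbert distance $d_K(x,y)$ of two interior points of a convex body $K\subset\R^n$ is half the logarithm of the cross ratio of $x$, $y$ and the endpoints of the chord through them. For an ellipsoid, this is hyperbolic space. We write $B_K(R)$ for the ball of radius $R$ around a fixed interior point and $\vol$ for the Holmes--Thompson volume. A basic problem is to read off the growth of $\vol B_K(R)$ from the boundary of $K$. The exponential rate of this growth is called the volume entropy.

The two extreme cases are understood. For smooth bodies of positive curvature, the entropy is $n-1$ by Colbois and Verovic \cite{CV}. Berck, Bernig, and Vernicos \cite{BBV} found the asymptotics for all $C^{1,1}$ bodies and bounded the entropy of a plane body in terms of the Minkowski dimension of its extreme points. For polytopes, the volume has order $R^n$, see Vernicos \cite{V1}. In general, the entropy is at most $n-1$ by Tholozan \cite{Th} and by Vernicos and Walsh \cite{VW}. The latter identify it with twice the exponent of the number of flags needed to approximate $K$ by polytopes. The entropy need not be an integer \cite{BBV}, and the limit defining it need not exist \cite{V2}.

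These results leave the growth undetermined for singular bodies with continuous families of faces, such as spectrahedra and convex hulls of real varieties. A similar gap between smooth bodies and polytopes in the theory of random polytopes is discussed by Besau, Gusakova, and Th\"ale \cite{BGT}, who treat products of balls. We solve the volume growth problem for all semi-algebraic bodies, in every dimension and with arbitrary singularities.

The non-empty proper faces of a semi-algebraic body $K$ form a semi-algebraic set $\Phi$, if we identify a face with its affine hull. Let
\[
r=\dim\Phi .
\]
So $r=0$ exactly for polytopes. Let $m$ be the largest integer with the following property: for every semi-algebraic set $\Delta\subset\Phi$ of dimension less than $r$, there is a flag $F_1\subsetneq\dots\subsetneq F_m$ of faces in $\Phi\setminus\Delta$.

\begin{Thm*}[Theorem \ref{Thm:Main}]
Let $K\subset\R^n$ be a convex semi-algebraic body that is not a polytope. Then the limit
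\[
\lim_{R\to\infty}\frac{\vol B_K(R)}{e^{rR}R^{m-1}}
\]
exists and is positive and finite. In particular, the volume entropy of $K$ is $r$.
\end{Thm*}

Thus the order of growth depends only on the facial structure and not on the nature of the singularities. We have $m\leq n-r$, so finitely many orders occur in each dimension. We also show that $r$ is the maximum of $\dim X+\dim X^\ast-(n-1)$, where $X$ runs through the irreducible components of the Zariski closures of the skeleta of $K$ and $X^\ast$ is the dual variety.

The lower bound comes from convex duality. Sinn \cite{Si} showed that the normal cone at a general extreme point spans the conormal space of the variety of extreme points. We extend this statement and its proof by Straszewicz's Theorem to all skeleta, and then study flags. Families of faces are also investigated by Plaumann, Sinn, and Wesner \cite{PSW}. The upper bound is an induction on scales. It combines renormalisation in the manner of Benz\'ecri \cite{Be} with the parametrisation theorem of Yomdin and Gromov \cite{Gr}. Our references for convexity and semi-algebraic geometry are Rockafellar \cite{Ro} and Bochnak--Coste--Roy \cite{BCR}.

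Section \ref{sec:Faces} describes the curvature of a convex cone along a general flag of faces. Section \ref{sec:Growth} contains both bounds, the main theorem, and examples.

\section{Families of Faces and Convex Duality}\label{sec:Faces}
It is convenient to work with cones. We place $K$ in an affine hyperplane $\{\ell_0=1\}$ of $V=\R^{n+1}$ and let $C$ be the cone over $K$, with dual cone $C^\vee\subset V^\ast$. By a face, we mean a face of $C$ other than $\{0\}$ and $C$. Its dimension is that of its linear span. The conjugate of a face $F$ is $F^\cj=\{\ell\in C^\vee\colon \ell|_F=0\}$.

For $x\in\partial C\setminus\{0\}$, let $F_x$ be the face containing $x$ in its relative interior. The skeleta of $C$ are the semi-algebraic sets
\[
S_j=\{x\in\partial C\setminus\{0\}\colon \dim F_x\leq j\}.
\]
The fibres of $x\mapsto F_x$ are relative interiors of faces, so $\dim S_j\leq r+j$.

\begin{Def}\label{Def:Reg}
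Let $F=F_x$ have dimension $j$. We call $x$ \emph{regular} if it has an open neighbourhood $Z$ in $S_j$ with the following properties.
\begin{itemize}
\item[(a)] $Z$ is a Nash manifold and $y\mapsto F_y$ is a Nash submersion of $Z$ onto a Nash manifold $T$ of $j$-dimensional faces.
\item[(b)] There is $\ell\in C^\vee$ with $C\cap\ker\ell=F$ such that the Hessian of $\ell|_Z$ at $x$ has rank $\dim T$.
\end{itemize}
\end{Def}

A \emph{slice} at $x$ is a compact convex set $L=C\cap(x+W)$, where $W\subset\ker\ell_0$ is a linear complement of $\spn F_x$ in $V$. We use two facts about slices.
\begin{itemize}
\item[(S1)] Modulo $\spn F_x$, every $y\in C$ is a positive multiple of a point of $L$. Indeed, if $y=w+f$ with $w\in W$ and $f\in\spn F_x$, then $x+tw=(x-tf)+ty$ lies in $L$ for small $t>0$.
\item[(S2)] If (a) holds, then the set $\ex(L)$ of extreme points coincides near $x$ with the manifold $Z\cap(x+W)$, which has dimension $\dim T$. Indeed, a point $y\in L$ is extreme exactly if $y\in\partial C$ and $W\cap\spn F_y=\{0\}$.
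\end{itemize}

\begin{Lem}\label{Lem:Dense}
Let $U$ be an open semi-algebraic subset of $S_j$ that is disjoint from $S_{j-1}$. Then $U$ has a dense semi-algebraic subset consisting of regular points.
\end{Lem}

\begin{proof}
Condition (a) holds on a dense open semi-algebraic subset of $U$, and (b) is a semi-algebraic condition on this subset. Let $x$ satisfy (a), let $L=C\cap(x+W)$ be a slice, and put $Y=Z\cap(x+W)$.

By Straszewicz's Theorem \cite[Theorem 18.6]{Ro}, there are exposed points of $L$ arbitrarily close to $x$. Almost every linear function has a unique minimiser on $L$ and, by Sard's Theorem, restricts to a Morse function on $Y$. Perturbing an exposing function, we therefore find $x'\in Y$ close to $x$ and an affine function $\ell\geq0$ on $L$ that vanishes only at $x'$ and has a non-degenerate Hessian on $Y$ there.

The set $L$ is also a slice at $x'$. Extend $\ell$ to the linear functional on $V$ that vanishes on $F_{x'}$. By (S1), it is non-negative on $C$ with zero set $F_{x'}$. So $x'$ is regular.
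\end{proof}

\begin{Lem}\label{Lem:Normal}
Let $x$ be regular and $F=F_x$. Then $\spn F^\cj=(T_xZ)^\perp$, and hence
\[
\dim F+\dim T+\dim F^\cj=\dim V .
\]
Every relative interior point $\ell$ of $F^\cj$ satisfies {\rm(b)}.
\end{Lem}

\begin{proof}
An element of $F^\cj$ attains its minimum on $Z$ at $x$, so it vanishes on $T_xZ$. Conversely, let $\mu\in(T_xZ)^\perp$, let $\ell$ be as in (b), and let $L$ be a slice at $x$. By (S2) and (b), there is a constant $c$ with $|\mu|\leq c\ell$ on $\ex(L)$ near $x$. Away from $x$, the function $\ell$ has a positive lower bound on $L$. After increasing $c$, the inequality therefore holds on $\ex(L)$, on $L$, and by (S1) on $C$. So $c\ell\pm\mu\in F^\cj$.

The last claim holds because a relative interior point of $F^\cj$ dominates a positive multiple of $\ell$ on $C$.
\end{proof}

From now on, we assume $r\geq1$.

\begin{Lem}\label{Lem:General}
There is a semi-algebraic set $\Delta\subset\Phi$ of dimension less than $r$ such that $\Phi^\circ=\Phi\setminus\Delta$ has the following properties. It is open in $\Phi$, it is a Nash manifold of dimension $r$, and it contains no flag of length $m+1$. Moreover, there are Nash maps $\xi\colon\Phi^\circ\to K$ and $\ell\colon\Phi^\circ\to C^\vee$ such that $\xi(F)$ and $\ell(F)$ are relative interior points of $F$ and $F^\cj$, regular for $C$ and $C^\vee$ respectively, with $\dim T=r$.
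\end{Lem}

\begin{proof}
The closure of $S_{j-1}$ has dimension less than $r+j$. Apply Lemma \ref{Lem:Dense} to its complement in $S_j$. It follows that all points of $S_j$ outside a semi-algebraic set of dimension less than $r+j$ are regular with $\dim T=r$. The $j$-dimensional faces whose relative interior is contained in this exceptional set form a family of dimension less than $r$.

The remaining faces are exposed, so conjugation is injective on them. Hence the space of faces of $C^\vee$ has dimension at least $r$, and by symmetry exactly $r$. We can thus also discard the faces whose conjugate is exceptional for $C^\vee$. The other properties follow from semi-algebraic choice, generic smoothness, and the definition of $m$, after enlarging $\Delta$.
\end{proof}

We fix $\Delta$, $\xi$, and $\ell$. Differentiating the identity $\langle\ell,d\xi\rangle=0$, we see that
\[
h_F(v,w)=-\langle d\ell(w),d\xi(v)\rangle,\qquad v,w\in T_F\Phi,
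\]
is the Hessian of $F'\mapsto\langle\ell(F),\xi(F')\rangle$ at $F\in\Phi^\circ$. It is positive definite by Lemma \ref{Lem:Normal}. The vectors $d\xi(v)$ are annihilated by $F^\cj$, and the functionals $d\ell(w)$ annihilate $F$. So the dimension formula in that lemma gives
\begin{equation}\label{eq:Split}
(F^\cj)^\perp=\spn F\oplus d\xi(T_F\Phi),\qquad
F^\perp=\spn F^\cj\oplus d\ell(T_F\Phi).
\end{equation}
It also gives $1\leq\dim F\leq n-r$, whence $m\leq n-r$.

We now compare the curvature along two incident faces.

\begin{Lem}\label{Lem:Tangent}
Let $F\subsetneq G$ be faces in $\Phi^\circ$, and let $v\in T_F\Phi$ lie in the kernel of the Hessian of $F'\mapsto\langle\ell(G),\xi(F')\rangle$. Then $u=d\xi(v)$ lies in $\spn G$. It is annihilated by every linear functional $\mu$ on $\spn G$ that is non-negative on $G$ and zero on $F$.
\end{Lem}

\begin{proof}
The function $\langle\ell(G'),\xi(F')\rangle$ is non-negative and vanishes at $(F,G)$. Its Hessian there is positive semi-definite, so $(v,0)$ lies in its kernel. Hence $u$ is annihilated by $d\ell(T_G\Phi)$. It is also annihilated by $G^\cj\subset F^\cj$, so $u\in\spn G$ by \eqref{eq:Split}.

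Let $L$ be a slice of $C^\vee$ at $\ell(G)$. Every other point of $L$ is positive at $\xi(G)$. Let $Q$ be the closure of the set of restrictions to $\spn G$ of the functionals
\[
\lambda/\lambda(\xi(G)),\qquad \lambda\in\ex(L)\setminus\{\ell(G)\}.
\]
The dual cone of $G=C\cap\spn G$ is the closure of the restriction of $C^\vee$, and $Q$ lies in a compact base of it. By (S1), this dual cone is generated by $Q$. So we may assume $\mu\in Q$. Then $\mu$ arises from a sequence $\lambda_k\in\ex(L)$, which we may take to converge to some $\lambda\in L$.

If $\lambda\neq\ell(G)$, then $\mu$ is a positive multiple of the restriction of $\lambda$. So $\lambda\in F^\cj$ and $\mu(u)=0$.

Suppose $\lambda=\ell(G)$. By (S2), we can parametrise $\ex(L)$ near $\lambda$ by a Nash chart $\gamma$ with $\gamma(0)=\lambda$. Both $\gamma(0)$ and the first derivatives of $\gamma$ at $0$ vanish on $\spn G$. The Hessian of $\langle\gamma,\xi(G)\rangle$ is positive definite by Lemma \ref{Lem:Normal} for $C^\vee$. By Taylor's formula, $\mu$ is therefore a positive multiple of the restriction of $\partial_w^2\gamma(0)$ for some unit vector $w$. Choose a smooth curve $F_a$ through $F$ with tangent $v$ and put
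\[
\varphi(a,b)=\langle\gamma(bw),\xi(F_a)\rangle\geq0 .
\]
At the origin, $\varphi=0$. We have $\varphi_{aa}=0$ by the choice of $v$, and $\varphi_{bb}=0$ because $\mu$ vanishes on $F$. Since $\varphi$ is non-negative, its terms of order at most two vanish, and then so do its cubic terms. But $\varphi_{abb}(0,0)$ is a positive multiple of $\mu(u)$.
\end{proof}

Let $I=\{(F,G)\in\Phi^\circ\times\Phi^\circ\colon F\subsetneq G\}$ and write $I_G=\{F\colon(F,G)\in I\}$. We call a pair $(F,G)\in I$ \emph{clean} if $I$ is a Nash manifold near it, both projections to $\Phi^\circ$ are submersions there, and the Hessian in Lemma \ref{Lem:Tangent} has kernel $T_FI_G$.

\begin{Lem}\label{Lem:Flags}
There is a non-empty open semi-algebraic subset $\cT$ of the space of flags $F_1\subsetneq\dots\subsetneq F_m$ in $\Phi^\circ$ on which all pairs $(F_a,F_{a+1})$ are clean.
\end{Lem}

\begin{proof}
Stratify $I$ by finitely many Nash manifolds on which both projections have constant rank. Whenever such a rank is less than $r$, remove the closure of the corresponding image from $\Phi^\circ$. Call the rest $\Phi'$ and put $I'=I\cap(\Phi'\times\Phi')$. Every point of $I'$ lies on a stratum on which both projections are submersions. So both projections $I'\to\Phi'$ are open maps.

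The pairs near which $I'$ is a single stratum are dense in $I'$. Let $(F,G)$ be one of them, let $j=\dim F$, and let $Z$ be a small neighbourhood of $\xi(F)$ as in Definition \ref{Def:Reg}. The set $Z\cap G$ is the preimage of $I_G$ in $Z$. It is open in the $j$-th skeleton of the cone $G$. We apply Lemmas \ref{Lem:Dense} and \ref{Lem:Normal} to $G\subset\spn G$. After an arbitrarily small change of $F$ in $I_G$, the common kernel of the functionals $\mu$ in Lemma \ref{Lem:Tangent} has dimension $j+\dim T_FI_G$.

This kernel contains $\spn F\oplus d\xi(T_FI_G)$, so the two spaces are equal. By Lemma \ref{Lem:Tangent}, the kernel of the Hessian is then contained in $T_FI_G$. The reverse inclusion holds because $\langle\ell(G),\xi\rangle$ vanishes on $I_G$. So the pair is clean.

Thus the clean pairs contain a dense semi-algebraic subset of $I'$, and hence a dense open one. By the definition of $m$, there is a flag of length $m$ in $\Phi'$. Since the projections are open, a small perturbation of one consecutive pair extends to a small perturbation of the flag. We move the pairs into the dense open set one after the other.
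\end{proof}

The set $\cT$ is locally a fibre product of submersions, so it is a Nash manifold. We regard $\xi_a=\xi(F_a)$ and $\ell_a=\ell(F_a)$ as functions on $\cT$. For $j\leq i$, put
\[
H_{ij}(v,w)=-\langle d\ell_i(w),d\xi_j(v)\rangle,\qquad v,w\in T_\tau\cT .
\]
As $\langle\ell_i,d\xi_j\rangle=0$ on $\cT$, this is the Hessian at $\tau$ of the non-negative function $\tau'\mapsto\langle\ell_i(\tau),\xi_j(\tau')\rangle$. So it is symmetric and positive semi-definite.

\begin{Prop}\label{Prop:Intervals}
For every $\tau\in\cT$, there are linear coordinates $v_\alpha$ on $T_\tau\cT$, non-empty intervals $J_\alpha\subset\{1,\dots,m\}$, and a constant $c>0$ such that each index lies in exactly $r$ of the intervals and
\[
H_{ij}(v,v)\geq c\sum_{J_\alpha\supset[j,i]}v_\alpha^2\qquad\text{for all }j\leq i .
\]
\end{Prop}

\begin{proof}
Let $\pi_a$ be the projection of $T_\tau\cT$ onto $T_a=T_{F_a}\Phi$, and let $N_a$ be its kernel. We first show by induction on $i-j$ that
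\begin{equation}\label{eq:Kernel}
\ker H_{ij}\subset N_j+\dots+N_i .
\end{equation}
For $i=j$, this holds because $h_{F_j}$ is positive definite. Let $i=j+1$ and $v\in\ker H_{ij}$. By cleanness, $(\pi_jv,0)$ is tangent to $I$. It extends to a vector $v'\in N_{j+1}$, and $v-v'\in N_j$.

Now let $j<a<i$ and $h=h_{F_a}$. By \eqref{eq:Split}, there are linear maps $A,B\colon T_\tau\cT\to T_a$ with
\[
d\xi_j(v)\equiv d\xi(Bv)\bmod\spn F_a,\qquad
d\ell_i(w)\equiv d\ell(Aw)\bmod\spn F_a^\cj,
\]
where the differentials on the right are taken at $F_a$. Therefore
\begin{gather*}
H_{aj}(v,w)=h(Bv,\pi_aw),\qquad H_{ia}(v,w)=h(\pi_av,Aw),\\
H_{ij}(v,w)=h(Bv,Aw).
\end{gather*}
Since the first two forms are symmetric, $A$ and $B$ factor through $h$-self-adjoint endomorphisms of $T_a$. Since the third form is symmetric, these endomorphisms commute. So the kernel of their product is the sum of their kernels. This gives $\ker H_{ij}=\ker H_{ia}+\ker H_{aj}$ and proves \eqref{eq:Kernel}.

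Let $P_a$ be the tangent space of $I$ at $(F_a,F_{a+1})$. Then $T_\tau\cT$ is the space of compatible tuples in the diagram
\[
T_1\leftarrow P_1\rightarrow T_2\leftarrow\dots\rightarrow T_m .
\]
By Gabriel's Theorem \cite{Ga}, such a diagram is a direct sum of diagrams that consist of copies of $\R$ and identity maps along an interval, and of zeros elsewhere. All arrows are surjective, so a summand supported at $T_a$ is also supported at the neighbouring vertices. No summand is supported only at $P_a$, because $P_a\subset T_a\oplus T_{a+1}$.

Hence each summand contributes one basis vector $e_\alpha$ of $T_\tau\cT$ and a non-empty interval $J_\alpha$, and the vectors $\pi_ae_\alpha$ with $a\in J_\alpha$ form a basis of $T_a$. The right hand side of \eqref{eq:Kernel} is spanned by the $e_\alpha$ with $J_\alpha\not\supset[j,i]$. So the coordinates $v_\alpha$ with $J_\alpha\supset[j,i]$ vanish on $\ker H_{ij}$, which implies the inequality.
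\end{proof}

\section{The Volume Growth of Convex Semi-algebraic Sets}\label{sec:Growth}
Let $o\in K$ be the centre of the balls $B_K(R)$. We write $x\leq y$ if $y-x\in C$, and we use Thompson's metric
\[
d(x,y)=\log\min\{\lambda\geq1\colon x\leq\lambda y,\ y\leq\lambda x\}
\]
on $\topint(C)$. For $p\in\topint(C)$, let $\|\cdot\|_p$ be the norm with unit ball $\{x\colon-p\leq x\leq p\}$. By John's Theorem, it agrees with a euclidean norm $|\cdot|_p$ up to a factor $\sqrt{n+1}$.

A $d$-ball of radius $a$ can be covered by $D(a)$ sets of diameter at most $1$, where $D(a)$ depends only on $a$ and $n$. Indeed, if $p$ is its centre, then its points satisfy $e^{-a}p\leq x\leq e^ap$. Two such points with $\|x-y\|_p\leq e^{-a}$ have distance at most $\log2$. We refer to this as the doubling property.

For $0<\varepsilon\leq1$, define a metric on $\partial K$ by
\[
\rho_\varepsilon(x,y)=d(x+\varepsilon o,\,y+\varepsilon o).
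\]
It follows from the definition that
\begin{equation}\label{eq:Mono}
\rho_\varepsilon\leq\rho_{\varepsilon\eta}\leq\rho_\varepsilon+\log(1/\eta)\qquad\text{for }0<\eta\leq1 .
\end{equation}
Let $N(A,\varepsilon)$ be the least number of sets of $\rho_\varepsilon$-diameter at most $1$ that cover $A\subset\partial K$. Our main task is to determine the order of $N(\partial K,\varepsilon)$. Constants implied by $\lesssim$ and $\asymp$ depend only on $K$, $o$, and the data fixed in Section \ref{sec:Faces}.

\begin{Prop}\label{Prop:Lower}
We have $N(\partial K,2^{-k})\gtrsim2^{kr/2}k^{m-1}$ for large $k$.
\end{Prop}

\begin{proof}
Put $\varepsilon=2^{-k}$ and $\xi_{m+1}=o$. We shrink $\cT$ to a small relatively compact Nash coordinate patch in $\R^q$. Then the $\xi_j$ and $\ell_i$ are bounded together with their derivatives, and
\begin{equation}\label{eq:Sep}
\langle\ell_i(\tau'),\xi_{i+1}(\tau)\rangle\gtrsim1\qquad\text{for all }\tau,\tau'\in\cT\text{ and }1\leq i\leq m .
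\end{equation}
On a subset $\cT_0$ of positive measure, Proposition \ref{Prop:Intervals} holds with a common constant and with coordinate changes that are bounded together with their inverses.

Fix a large number $t_0$. Consider all sequences $\delta$ of powers of two with $\delta_1=1$, $\delta_{m+1}=\varepsilon$, and $t_a=\delta_a/\delta_{a+1}\geq t_0$. There are $\gtrsim k^{m-1}$ of them. Put
\[
x_\delta=\sum_{j=1}^{m+1}\delta_j\xi_j\in\topint(C),\qquad
y_\delta=\sum_{i=1}^m\frac{\ell_i}{\delta_{i+1}}\in C^\vee .
\]
Since $\langle\ell_i,\xi_j\rangle=0$ for $j\leq i$, we have $\langle y_\delta(\tau),x_\delta(\tau)\rangle\lesssim1$. Moreover,
\[
-\langle dy_\delta(v),dx_\delta(v)\rangle=\sum_{j\leq i}t_j\cdots t_i\,H_{ij}(v,v)+O(|v|^2).
\]
On $\cT_0$, the sum is $\gtrsim\sum_\alpha v_\alpha^2\prod_{a\in J_\alpha}t_a$. This absorbs the error term if $t_0$ is large. Each index lies in $r$ intervals, so the quadratic form on the left is positive definite on $\cT_0$, with determinant $\gtrsim(t_1\cdots t_m)^r=\varepsilon^{-r}$.

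Let $p\in\topint(C)$ and $E=\{\tau\in\cT\colon d(x_\delta(\tau),p)\leq2\}$. We claim that $E\cap\cT_0$ has measure $\lesssim\varepsilon^{r/2}$. Identify $V$ and $V^\ast$ with $\R^{n+1}$ by an orthonormal basis for $|\cdot|_p$. On $E$, we have $x_\delta\leq e^2p$ and $\langle y_\delta,p\rangle\lesssim1$. So the map $\Psi=x_\delta-y_\delta$ is uniformly bounded on $E$.

As $p$, the basis, and $\delta$ vary, $\Psi$ stays in one semi-algebraic family. Hence its projections to $q$ coordinates have a uniformly bounded number of non-critical points in each fibre. By the Cauchy--Binet formula and change of variables, the integral over $E$ of the $q$-dimensional Jacobian of $\Psi$ is $\lesssim1$. On the other hand,
\[
|d\Psi(v)|_p^2\geq-4\langle dy_\delta(v),dx_\delta(v)\rangle,
\]
so this Jacobian is $\gtrsim\varepsilon^{-r/2}$ on $\cT_0$. The claim follows.

If $d(x_\delta(\tau),x_{\delta'}(\tau'))\leq4$, then applying $\ell_i(\tau')$ and using \eqref{eq:Sep} gives $\delta_{i+1}\lesssim\delta'_{i+1}$. The reverse inequality holds by symmetry. So a ball of radius $2$ contains points $x_\delta(\tau)$ for only boundedly many $\delta$. Consequently, we need $\gtrsim\varepsilon^{-r/2}k^{m-1}$ such balls to cover all these points.

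Finally, $x_\delta(\tau)=\sigma z+\varepsilon o$ with $z\in\partial K$ and $1\leq\sigma\leq2$. This point has distance at most $\log2$ from $z+\varepsilon o$. So $N(\partial K,\varepsilon)$ balls of radius $2$ suffice.
\end{proof}

For the upper bound, we use the Yomdin--Gromov Theorem in the following form, see \cite{Gr} and \cite{PW}. Suppose we are given a semi-algebraic family of subsets of a fixed ball, each of dimension at most $e$. Then each member is the union of the images of boundedly many $C^2$ maps on $(0,1)^e$ whose derivatives up to order two are bounded. Both bounds depend only on the family.

Let $p\in\topint(C)$ and $\theta>0$. We call a point $x$ of a face $F$ \emph{$\theta$-central} in $F$ if $\|x\|_p\leq4$ and $F$ contains every point of $\spn F$ within $\|\cdot\|_p$-distance $\theta$ of $x$.

\begin{Lem}\label{Lem:Cover}
Let $\Phi_1\subset\Phi$ be semi-algebraic of dimension at most $e$, and let $\theta>0$. There is a constant $c(\theta)$ with the following property. For all $p\in\topint(C)$ and $0<\eta\leq1$, the $\theta$-central points of the faces in $\Phi_1$ can be covered by at most $c(\theta)\eta^{-e/2}$ sets, on each of which $d(x+\eta p,\,y+\eta p)\leq1$.
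\end{Lem}

\begin{proof}
Two $\theta$-central points of the same face satisfy $y\leq(4/\theta)x$. Choose one $\theta$-central point in each face in $\Phi_1$ that has one, semi-algebraically in the face and in $p$. This gives a set $X_p\subset C$ of dimension at most $e$. By the doubling property, it suffices to cover $X_p$ by $O(\eta^{-e/2})$ sets on which $d(x+\eta p,y+\eta p)$ is bounded.

In orthonormal coordinates for $|\cdot|_p$, the sets $X_p$ belong to one bounded semi-algebraic family. So we need only treat the image of a map $\psi\colon(0,1)^e\to C$ with bounded derivatives up to order two.

Divide $(0,1)$ into $O(\eta^{-1/2})$ intervals as follows. The two outer intervals have length at most $\eta$. The length of every other interval is at most $\sqrt\eta$ and at most half its distance from $\{0,1\}$. Let $\sigma,\sigma'$ lie in the same product of intervals. Obtain $\sigma''$ from $\sigma'$ by replacing the coordinates that lie in outer intervals by those of $\sigma$. Then $2\sigma-\sigma''\in(0,1)^e$, and Taylor's formula gives
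\[
\psi(\sigma')\leq\psi(\sigma'')+\psi(2\sigma-\sigma'')+O(\eta)p\leq2\psi(\sigma)+O(\eta)p .
\]
The same holds with $\sigma$ and $\sigma'$ exchanged.
\end{proof}

The \emph{height} of $F\in\Phi^\circ$ is the maximal length of a flag in $\Phi^\circ$ whose smallest member is $F$. For $h\geq1$, let $Z_h\subset\partial K$ be the union of the sets $F\cap K$ over all $F\in\Phi^\circ$ of height at least $h$. Put $Z_0=\partial K$ and note that $Z_{m+1}=\emptyset$.

We call a pair $(A,\varepsilon)$ \emph{$h$-admissible} if $A\subset Z_h$ has $\rho_\varepsilon$-diameter at most $1$ and $\rho_\varepsilon(x,z)\geq1$ for all $x\in A$ and $z\in Z_{h+1}$. Put $s_h=r/2$ for $h\geq1$ and $s_0=r/2-1/4$.

\begin{Lem}\label{Lem:Scales}
If $(A,\varepsilon)$ is $h$-admissible and $0<\eta\leq1$, then $N(A,\varepsilon\eta)\lesssim\eta^{-s_h}$.
\end{Lem}

\begin{proof}
Write $s=s_h$. Choose $x_0\in A$ and put $p=x_0+\varepsilon o$. For $x\in A$, we have $p/3\leq x+\varepsilon o\leq3p$. Since $\ell_0(p)\leq2$, we also have $1/2\leq\|x\|_p\leq3$. The identity $x+\varepsilon\eta o=(1-\eta)x+\eta(x+\varepsilon o)$ gives
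\[
\tfrac14(x+\eta p)\leq x+\varepsilon\eta o\leq3(x+\eta p).
\]
Hence
\begin{equation}\label{eq:Rescale}
\rho_{\varepsilon\eta}(x,y)\leq d(x+\eta p,\,y+\eta p)+\log12\qquad\text{for }x,y\in A .
\end{equation}

Let $c(\theta)$ be the constant of Lemma \ref{Lem:Cover} for the family $\Delta$ and $e=r-1$. Starting with $\theta_1=1/100$, choose $\eta_j\in(0,1)$ and $\theta_{j+1}$ successively for $j=1,\dots,n$ such that
\[
D(5)\,c(\theta_j)\,\eta_j^{1/4}\leq\frac1{2n},\qquad\theta_{j+1}=\tfrac12\min(\theta_j,\eta_j).
\]
These numbers do not depend on $(A,\varepsilon)$.

Let $x\in A$. If $h\geq1$, let $F\in\Phi^\circ$ be a face of height at least $h$ containing $x$. If $h=0$, let $F=F_x$. If $x$ is not $\theta_{\dim F}$-central in $F$, move it by at most $\theta_{\dim F}$ to the relative boundary of $F$, and repeat the procedure with the smallest face containing the new point. The dimension drops in each step, and the norm stays between $1/4$ and $4$. So we arrive at a $\theta_j$-central point $x'$ of a face $F'\subset F$ of some dimension $j\geq1$, with
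\[
\|x-x'\|_p\leq\sum_{i>j}\theta_i\leq\min(\theta_1,\eta_j).
\]
There are three cases.

\emph{Case 1: $F'\in\Phi^\circ$, and $h=0$ or $F'\neq F$.} Then $z=x'/\ell_0(x')$ lies in $Z_{h+1}$. We have $|\ell_0(x')-1|\leq2\theta_1$, so $\|x-z\|_p\leq1/10$. Since $p\leq3(x+\varepsilon o)$, this gives $\rho_\varepsilon(x,z)\leq\log(10/7)<1$. So this case does not occur.

\emph{Case 2: $h\geq1$ and $F'=F$.} Then $x$ itself is $\theta_j$-central in a face in $\Phi^\circ$. Let $A'$ be the set of these points. By Lemma \ref{Lem:Cover} with $e=r$, by \eqref{eq:Rescale}, and by doubling, we have $N(A',\varepsilon\eta)\lesssim\eta^{-s}$ for all $\eta\leq1$.

\emph{Case 3: $F'\in\Delta$.} For each $j$, Lemma \ref{Lem:Cover} at scale $\eta_j$ divides the points $x'$ into at most $c(\theta_j)\eta_j^{-(r-1)/2}$ sets. We have $d(x+\eta_jp,\,x'+\eta_jp)\leq\log2$. By \eqref{eq:Rescale}, the corresponding subsets of $A$ therefore have $\rho_{\varepsilon\eta_j}$-diameter less than $5$. Divide each of them into at most $D(5)$ sets of diameter at most $1$.

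In this way, the points in Case 3 are covered by a bounded number of sets $A_\nu\subset A$ with scales $\zeta_\nu\in\{\eta_1,\dots,\eta_n\}$. Each pair $(A_\nu,\varepsilon\zeta_\nu)$ is $h$-admissible by \eqref{eq:Mono}. Since $s-(r-1)/2\geq1/4$, we have
\[
\sum_\nu\zeta_\nu^s\leq\tfrac12 .
\]

Fix $\eta_0>0$, and let $M$ be the supremum of $\eta^sN(A,\varepsilon\eta)$ over all $h$-admissible pairs and all $\eta\in[\eta_0,1]$. It is finite by \eqref{eq:Mono} and doubling. For $\eta\in[\eta_0,1]$, the number $N(A_\nu,\varepsilon\eta)$ is at most $1$ if $\eta\geq\zeta_\nu$, and at most $M(\zeta_\nu/\eta)^s$ otherwise. Adding up the cases gives $M\leq c'+M/2$ with a constant $c'$ independent of $\eta_0$. So $M\leq2c'$.
\end{proof}

\begin{Prop}\label{Prop:Upper}
We have $N(\partial K,2^{-k})\lesssim2^{kr/2}(k+1)^{m-1}$ for all $k\geq0$.
\end{Prop}

\begin{proof}
For $x\in Z_h$, let $l\leq k$ be the least non-negative integer such that $x$ has $\rho_{2^{-l}}$-distance at least $1$ from $Z_{h+1}$. Put $l=k$ if there is no such integer. If $l\geq1$, this distance is less than $2$ by \eqref{eq:Mono}. The $\rho_1$-diameter of $\partial K$ is finite. So the points with a given value of $l$ can be divided into $\lesssim1+N(Z_{h+1},2^{-l})$ sets of $\rho_{2^{-l}}$-diameter at most $1$. For $l<k$, these sets are $h$-admissible at scale $2^{-l}$. Lemma \ref{Lem:Scales} gives
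\[
N(Z_h,2^{-k})\lesssim\sum_{l=0}^k\bigl(1+N(Z_{h+1},2^{-l})\bigr)\,2^{(k-l)s_h}.
\]
Starting from $Z_{m+1}=\emptyset$, we obtain $N(Z_h,2^{-k})\lesssim2^{kr/2}(k+1)^{m-h}$ for $h=m,\dots,1$. The last step, to $h=0$, costs no further factor $k+1$ because $s_0<r/2$.
\end{proof}

\begin{Thm}\label{Thm:Main}
Let $K\subset\R^n$ be a convex semi-algebraic body that is not a polytope. There is a constant $c>0$, depending on $K$ and the centre of the balls, such that
\[
\vol B_K(R)\sim c\,e^{rR}R^{m-1}\qquad\text{as }R\to\infty .
\]
\end{Thm}

\begin{proof}
For interior points $x,y$ of $K$, we have $d_K(x,y)=\frac12\log(\lambda\lambda')$, where $\lambda,\lambda'\geq1$ are minimal with $x\leq\lambda y$ and $y\leq\lambda'x$. So $d_K\leq d\leq2d_K$.

Every interior point other than $o$ has the form $p_\varepsilon(x)=(x+\varepsilon o)/(1+\varepsilon)$ with $x\in\partial K$ and $\varepsilon>0$. The points with $\varepsilon\geq1$ form a $d_K$-bounded set. For $\varepsilon\leq1$, we have
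\[
d_K(o,p_\varepsilon(x))=\tfrac12\log(1/\varepsilon)+O(1),\qquad
d(p_\varepsilon(x),p_\varepsilon(y))=\rho_\varepsilon(x,y).
\]
Changing $\varepsilon$ by a factor of at most $2$ moves $p_\varepsilon(x)$ by a bounded distance.

By Colbois and Vernicos \cite{CVe}, the volumes of all Hilbert balls of a fixed radius lie between two positive constants. So Proposition \ref{Prop:Upper} gives
\[
\vol B_K(R)\lesssim1+\sum_{2^k\lesssim e^{2R}}N(\partial K,2^{-k})\lesssim e^{rR}R^{m-1}
\]
for large $R$. Conversely, choose $\varepsilon=2^{-k}\asymp e^{-2R}$ such that $p_\varepsilon(\partial K)\subset B_K(R-1)$. A maximal subset of $\partial K$ that is $\frac12$-separated for $\rho_\varepsilon$ has at least $N(\partial K,\varepsilon)$ elements. The open Hilbert balls of radius $\frac18$ around their images are disjoint. So Proposition \ref{Prop:Lower} gives the matching lower bound.

It remains to prove convergence. Up to normalisation, the Holmes--Thompson volume of $B_K(R)$ is the Lebesgue measure of the bundle of dual unit balls over $B_K(R)$. These bundles form a semi-algebraic family with parameter $t=e^{2R}$. By Comte, Lion, and Rolin \cite{CLR}, their measure is a polynomial in finitely many globally subanalytic functions of $t$ and their logarithms. Expanding these functions in Puiseux series at infinity shows that the volume is asymptotic to $c\,t^a(\log t)^b$ for some $c>0$, $a$, and $b$. Our estimates force $a=r/2$ and $b=m-1$.
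\end{proof}

\begin{Rem}
(a) The Busemann volume agrees with the Holmes--Thompson volume up to factors depending on $n$, so it has the same order of growth.\\
(b) Let $f(\varepsilon)$ be the least number of complete flags of a polytope within Hausdorff distance $\varepsilon$ of $K$. By Vernicos and Walsh \cite{VW}, the lower limit of $\log f(\varepsilon)/\log(1/\varepsilon)$ is half the volume entropy. For semi-algebraic bodies, this flag-approximability is therefore $r/2$.
\end{Rem}

We now express the entropy by projective duality. The dual variety $X^\ast$ of an irreducible projective variety $X$ is the Zariski closure of the set of hyperplanes tangent to $X$ at smooth points.

\begin{Cor}
The volume entropy of a convex semi-algebraic body $K\subset\R^n$ is the maximum of
\[
\dim X+\dim X^\ast-(n-1)
\]
over all irreducible components $X\subset\mathbb{P}^n$ of the Zariski closures of the projectivised skeleta $S_1,\dots,S_n$.
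\end{Cor}

\begin{proof}
Let $X$ be such a component. There is an index $j$ and an open semi-algebraic subset of $S_j$, disjoint from $S_{j-1}$, that is a manifold of full dimension in the affine cone over $X$. By Lemma \ref{Lem:Dense}, we can shrink it to a manifold $Z$ of regular points, fibred over $T$ as in Definition \ref{Def:Reg}.

By Lemma \ref{Lem:Normal}, the pairs $(x,\lambda)$ with $x\in Z$ and $\lambda\in F_x^\cj$ are Zariski dense in the conormal variety of $X$. Distinct exposed faces have conjugates with disjoint relative interiors. Hence, for $F\in T$,
\[
\dim X=\dim T+\dim F-1,\qquad\dim X^\ast=\dim T+\dim F^\cj-1 .
\]
So the number in question is $\dim T\leq r$. If the $j$-dimensional faces form a family of dimension $r$, then a component of maximal dimension of the closure of $S_j$ gives equality. Now apply Theorem \ref{Thm:Main}, or \cite{V1} if $r=0$.
\end{proof}

We close with three examples.

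\begin{Exm}
(a) Let $K$ be the set of real positive semi-definite $N\times N$ matrices of trace one, with $N\geq2$. Its faces correspond to the non-zero proper subspaces of $\R^N$. So $r=\lfloor N^2/4\rfloor$, and $m=1$ for even $N$, while $m=2$ for odd $N$. This agrees with the computation in polar coordinates on the symmetric space.\\
(b) Let $K$ be the convex hull of the arc $\{(t,t^2,\dots,t^n)\colon0\leq t\leq1\}$, with $n\geq2$. Its faces are the simplices spanned by $a$ interior points and $b$ endpoints of the arc with $0<2a+b\leq n$. So the volume has order $e^{nR/2}$ for even $n$ and $R\,e^{(n-1)R/2}$ for odd $n$, although the extreme points form a curve.\\
(c) Let $K$ be a product of euclidean balls of dimensions $n_1,\dots,n_k$, not all equal to one, and let $b$ be the number of one-dimensional factors. A general face is the product of a boundary point of each curved factor with a face of the $b$-cube, possibly the whole cube. So the volume has order $R^b\,e^{(n-k)R}$, where $n=n_1+\dots+n_k$.
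\end{Exm}

\end{document}
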